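\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mem}{\mathsf{mem}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Rigidly guarded logics over structured data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colcombet, Ley and Puppis proved that, when data values can only be compared for equality, rigidly guarded MSO defines the languages recognized by orbit-finite monoids, and its first-order fragment defines those recognized by aperiodic ones. We characterize both logics algebraically over every $\omega$-categorical data domain, and we determine when the original equivalences survive. The first-order equivalence holds if and only if the domain lacks the strict order property. For domains with least supports, both equivalences hold if and only if, in addition, every orbit-finite groupoid splits. This covers all free amalgamation structures, such as the random graph. Over ordered data both equivalences fail, and we give decidable characterizations of the two logics.
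\end{abstract}

\maketitle

\section{Introduction}

The values in a data word often have more structure than equality. Timestamps are ordered, and the nodes of a network may be adjacent. A data language is then required to be invariant only under the automorphisms of this structure. Here are some examples:
\begin{itemize}
\item[$L_1$:] \emph{the strictly increasing sequences of rationals},
\item[$L_2$:] \emph{the strictly increasing sequences of rationals of even length},
\item[$L_3$:] \emph{the sequences of rationals that begin with their maximum},
\item[$L_4$:] \emph{the closed walks in the random graph}.
\end{itemize}
All four are recognized by \emph{orbit-finite monoids}, Boja\'nczyk's counterpart of finite monoids for infinite alphabets \cite{B11,B13}.

For data with equality only, Colcombet, Ley and Puppis \cite[Corollary~4.3 and Theorem~5.1]{CLP} found the logic that matches these monoids. It allows a data test only between positions that determine one another through a \emph{rigid} guard. Their theorem has two parts.
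\begin{itemize}
\item[(M)] Rigidly guarded MSO defines exactly the languages recognized by orbit-finite monoids.
\item[(F)] Rigidly guarded FO defines exactly the languages recognized by aperiodic orbit-finite monoids.
\end{itemize}
Both statements make sense over any $\omega$-categorical data domain, but they need not be true there. Over the ordered rationals, $L_3$ refutes (M) and $L_2$ refutes (F). This leads to our first question.

\begin{quote}\em
Which monoids correspond to the rigidly guarded logics over an arbitrary data domain?
\end{quote}

The answer concerns \emph{smooth} products, in which all short subproducts generate the same ideal up to renaming. Rigidly guarded FO corresponds to the monoids in which a smooth product is determined by its first and last terms. Rigidly guarded MSO corresponds to those in which it is determined by its two ends and by the relations between nearby terms. These characterizations allow us to answer a second question.

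\begin{quote}\em
Over which data domains does the theorem of Colcombet, Ley and Puppis hold as stated?
\end{quote}

For domains with least supports there are exactly two obstructions: a definable partial order with an infinite chain, and a definable groupoid that has no faithful action on finite sets.

\para{Related work}
The models for (M) and (F) are the theorems of B\"uchi \cite{Bu} and of Sch\"utzenberger, McNaughton and Papert \cite{Sch,MP}. Boja\'nczyk \cite{B13} relates aperiodicity to first-order logic with unguarded tests. His result applies beyond equality, under additional conditions that include well-foundedness of the $\mathcal J$-order. The observation that aperiodicity is too weak for ordered data also goes back to that paper.

Boja\'nczyk and Stefa\'nski \cite{BS,St} added single-use automata to the equivalence (M), still for equality only. Single-use functions over other domains are studied in \cite{BNS}, where it is noted that the construction leading from monoids to single-use devices does not extend to them. In a different direction, Pi\'orkowski \cite{Pio} gives a logic for nondeterministic register automata.

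Our proofs do not use the theorem of \cite{CLP}, but they borrow from that paper. Our definition of a local monoid is modelled on the local consistency lemma of \cite[Section~5.2]{CLP}. We also reuse the encoding of tests by unary predicates and the argument that orbit-finite groups are finite. The induction in Section~\ref{sec:m2l} is in the style of Simon's factorization forests \cite{Si} and their orbit-finite version \cite{BS}. Our splitting condition is a variant of the elimination of groupoids studied by Hrushovski \cite{Hr}.

\para{Contributions and structure of the paper}
\begin{enumerate}
\item Over every $\omega$-categorical domain, rigidly guarded MSO corresponds to \emph{local} orbit-finite monoids and rigidly guarded FO to \emph{end-determined} ones (Theorem~\ref{thm:main}).
\item Statement (F) holds exactly over the domains without the strict order property. Under an assumption weaker than least supports, (M) and (F) hold together exactly when, moreover, all orbit-finite groupoids split (Theorem~\ref{thm:range}). The assumption cannot be dropped. The theorem of \cite{CLP} follows for every free amalgamation structure, equality being the simplest case.
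\item Over ordered data, definability in rigidly guarded MSO amounts to one inclusion between supports in the syntactic monoid (Theorem~\ref{thm:order}). Definability in either logic is decidable for languages given by orbit-finite monoids (Corollary~\ref{cor:dec}).
\end{enumerate}
Sections~\ref{sec:back} and~\ref{sec:logic} introduce the monoids and the logics. Sections~\ref{sec:l2m} and~\ref{sec:m2l} give the two translations. Section~\ref{sec:range} determines the range of the original theorem, Section~\ref{sec:order} treats ordered data, and Section~\ref{sec:concl} states what remains open.

\section{Data domains and data monoids}\label{sec:back}

A \emph{data domain} is a countably infinite $\omega$-categorical structure $D$. This means that its automorphism group $G$, whose elements we call \emph{renamings}, has finitely many orbits on each $D^k$. For finite $C\subseteq D$, let $G_C$ be the pointwise stabilizer of $C$. An element of a $G$-set is \emph{supported} by $C$ if $G_C$ fixes it. A \emph{nominal set} is a $G$-set whose elements all have finite supports. It is \emph{orbit-finite} if it has finitely many orbits. A \emph{copy} of an element is a member of its orbit. Subsets and maps are \emph{equivariant} if they are preserved by $G$.

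Orbit-finite sets are closed under finite unions and products, equivariant subsets, and equivariant images. Each $G_C$ has finitely many orbits on an orbit-finite set, so $C$ supports only finitely many of its elements. See \cite{B13,BKL} for background.

A \emph{tuple set} is an equivariant subset of $A\times D^{\le k}$, with $A$ a finite set of labels. Finite products of tuple sets are regarded as tuple sets. The stabilizer of an element of a tuple set has the form $G_C$, and every orbit-finite set is an equivariant image of a tuple set. Our alphabets $\Sigma$ are tuple sets, and \emph{languages} are equivariant subsets of $\Sigma^*$. Statements (M) and (F) are understood to range over all such alphabets.

The domain has \emph{least supports} if every element $s$ of a nominal set has a least finite support $\mem(s)$, its \emph{memory}. The equality domain and $(\Q,<)$ are examples \cite{BKL}. We will also use a weaker property.

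\begin{definition}
The domain has \emph{connected stabilizers} if, for every finite $C$, every element of a nominal set whose $G_C$-orbit is finite is fixed by $G_C$.
\end{definition}

Least supports imply connected stabilizers. Indeed, suppose that a data value $d$ lies in a finite $G_C$-orbit $Y$ with $|Y|>1$. Then $d$ is supported by the disjoint sets $\{d\}$ and $C\cup(Y\setminus\{d\})$, hence by $\emptyset$, which is absurd. So if $s$ has a finite $G_C$-orbit, then $G_C$ fixes $\mem(s)$ pointwise, and therefore fixes $s$.

\subsection{Classes and smooth sequences}

A \emph{data monoid} is a nominal set with an equivariant monoid structure. All morphisms are equivariant. A morphism $h:\Sigma^*\to M$ \emph{recognizes} $L$ if $L=h^{-1}(h(L))$. A monoid is \emph{aperiodic} if each element satisfies $s^n=s^{n+1}$ for some $n$. In an orbit-finite monoid the powers of an element have a common support, so there are finitely many of them and one is idempotent. We use Green's relations $\mathcal R,\mathcal L,\mathcal J,\mathcal H$ as in \cite{CP}.

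Let $M$ be orbit-finite. An element $t$ is a \emph{factor} of $s$ if $s\in MtM$. Write $s\preceq t$ if some copy of $t$ is a factor of $s$. This preorder has finitely many equivalence classes, which we simply call \emph{classes}; they are the $\mathcal J^{\mathsf o}$-classes of \cite{CLP}. If an element has a factor in a class $O$ and is itself a factor of an element of $O$, then it lies in $O$. The \emph{depth} of $s$ is the largest $d$ for which there is a strict chain $s\prec t_1\prec\dots\prec t_d$. A factor of $s$ either has smaller depth than $s$ or lies in the class of $s$.

\begin{definition}
A sequence $s_1,\dots,s_n$ with $n\ge2$ is \emph{smooth} if all products of one, two or three consecutive terms lie in a single class.
\end{definition}

The whole product is allowed to leave this class. The class of a smooth sequence is always \emph{regular}, by which we mean that it contains two elements together with their product.

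\subsection{Local and end-determined monoids}

A \emph{naming} of $M$ is an equivariant map $f:X\to M$ from a tuple set, whose elements are called \emph{names}. Smoothness and products of sequences of names refer to their images. A \emph{window} is a tuple of four consecutive names. Two sequences of the same length $n\ge4$ are \emph{locally consistent} if their first windows are equal, their last windows are equal, and for each $i$ their $i$-th windows lie in the same orbit.

\begin{definition}
An orbit-finite monoid is
\begin{itemize}
\item \emph{local} if, for every naming, locally consistent smooth sequences have the same product;
\item \emph{end-determined} if any two smooth sequences with the same first term and the same last term have the same product.
\end{itemize}
\end{definition}

An end-determined monoid is local. It is also aperiodic: if $e$ is an idempotent power of $s$, then the sequences $e,e$ and $e,es,e$ are smooth, so $e=es$.

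\section{Rigidly guarded logics}\label{sec:logic}

\begin{definition}
The formulas of \emph{rigidly guarded MSO} over $\Sigma$ are given by
\[
\varphi::=\exists x\,\varphi\mid\exists Y\varphi\mid x<y\mid x\in Y\mid\neg\varphi\mid\varphi\wedge\varphi\mid\alpha(x_1,\dots,x_r)\wedge R(x_1,\dots,x_r).
\]
Here $R\subseteq\Sigma^r$ is an equivariant relation, tested on the letters at positions $x_1,\dots,x_r$. The \emph{guard} $\alpha$ is a formula of the logic with no other free variables. It must be \emph{rigid}: in every word, two tuples that satisfy $\alpha$ and agree in some coordinate are equal. \emph{Rigidly guarded FO} is the fragment without set variables.
\end{definition}

Every unary formula is rigid, so labels can be tested freely. Over the equality domain and the alphabet $A\times D$ this is the logic of \cite{CLP}, because a test is a Boolean combination of label tests and equalities, and projections of rigid guards are rigid.

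Our main theorem follows from Theorems~\ref{thm:l2m} and~\ref{thm:m2l} below.

\begin{theorem}\label{thm:main}
Let $L$ be a language over any data domain.
\begin{enumerate}
\item $L$ is definable in rigidly guarded MSO if and only if it is recognized by a local orbit-finite monoid.
\item $L$ is definable in rigidly guarded FO if and only if it is recognized by an end-determined orbit-finite monoid.
\end{enumerate}
In (2) the monoid can be taken to be the syntactic monoid of $L$. The same is true in (1) if the domain has connected stabilizers.
\end{theorem}

We begin with a normal form. Formulas over finite alphabets, without data tests, are called \emph{classical}. A \emph{cascade} consists of a number $k\ge2$ and classical formulas $P_1(x),\dots,P_m(x)$. It assigns to a word $w$ its \emph{annotations} $w^0,\dots,w^m$ at \emph{levels} $0,\dots,m$, which are words over finite alphabets. The word $w^0$ lists the orbits of the letters of $w$. A position is \emph{$j$-marked} if it satisfies $P_j$ in $w^{j-1}$. The \emph{probe} of a $j$-marked position consists of this position and the next $k-1$ $j$-marked positions, or as many as exist. The word $w^j$ is obtained from $w^{j-1}$ by adding, at each $j$-marked position, the orbit of the sequence of letters in its probe.

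\begin{lemma}\label{lem:nf}
For every rigidly guarded MSO sentence $\varphi$ there are a cascade and a classical sentence $\psi$ such that $w\models\varphi$ iff $w^m\models\psi$. If $\varphi$ is first-order, so are $\psi$ and the formulas of the cascade.
\end{lemma}

\begin{proof}
We eliminate the tests from the inside out. We may increase $k$ at any time, since longer probes give more information. Consider a test $\alpha(\bar x)\wedge R(\bar x)$ of arity $r$ whose guard is already expressed by a classical formula on the annotations built so far. Add to this formula the condition that no other solution agrees with $\bar x$ in a coordinate. It is then rigid on all words over the finite alphabet.

The number of solutions with coordinates on both sides of a given cut is at most a constant $c$. Indeed, suppose that two of them have the same set of coordinate indices on the left, and that these coordinates give the prefix the same logical type, up to the rank of the guard. Then the left part of one and the right part of the other form a solution. By rigidity the two solutions are equal.

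The \emph{span} of a solution is the least interval containing it. Each position lies in the spans of at most $2c+1$ solutions. The \emph{height} of a solution is the length of a longest chain of distinct spans strictly inside its own. It is at most $2c$ and is first-order definable from the guard. For each height we add a level to the cascade, marking the coordinates of the solutions of that height.

If two spans of equal height meet, each contains an endpoint of the other. So the span of a solution contains at most $2r(2c+1)$ positions marked for its height. For $k$ at least this number, the solution is contained in the probe of its leftmost position. A classical formula can then read off the result of the test.
\end{proof}

\section{From rigidly guarded logics to monoids}\label{sec:l2m}

\begin{theorem}\label{thm:l2m}
Let $L$ be definable in rigidly guarded MSO. Then $L$ is recognized by a local orbit-finite monoid. Its syntactic monoid is orbit-finite, is local if the domain has connected stabilizers, and is end-determined if $L$ is definable in rigidly guarded FO.
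\end{theorem}

The idea is to find, for each regular class, a word called a separator that controls the tests. Between copies of the separator, the positions marked at a given level are either absent or so frequent that probes cannot travel far. A smooth product then depends only on its ends and on an element of a finite group.

Fix a cascade and a sentence $\psi$ for $L$. Let $q$ exceed their quantifier ranks, and let $S_j$ be the finite monoid of rank-$q$ types of words over the level-$j$ alphabet. In the \emph{first-order case} we use first-order types, so that $S_j$ is aperiodic (see \cite{Str}). For $q$ large enough, the following hold.
\begin{itemize}
\item[(T1)] Whether a position is $j$-marked depends only on its level-$(j-1)$ letter and on the level-$(j-1)$ types of the words to its left and right.
\item[(T2)] The type of a level-$j$ word determines the letters at its last $k$ $j$-marked positions.
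\end{itemize}
A \emph{context} is a pair of words $(u,v)$. The annotation of $w$ in this context is the corresponding part of the annotation of $uwv$. The level-$j$ \emph{state} at a cut of $uwv$ is the pair $(l,r)\in S_j^2$ of the types of the annotated prefix and suffix. It determines the states of lower level. When no level is mentioned we mean level $m$.

Write $w\approx w'$ if, in every context $(u,v)$, the annotations of $uwv$ and $uw'v$ agree on $u$ and on $v$, and the annotations of $w$ and $w'$ have the same type. This is an equivariant congruence, and the quotient $N=\Sigma^*/{\approx}$ recognizes $L$.

\begin{lemma}\label{lem:of}
The monoid $N$ is orbit-finite.
\end{lemma}

\begin{proof}
The annotation of $w$ in a context is determined by $w$ and the states at its two ends. This follows by induction on the level. The marked positions are given by (T1), and a probe with $k$ positions inside $w$ is evaluated in $w$. The other probes start at the last $k-1$ marked positions of $w$, and by (T2) the state at the right end gives their results.

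For each pair of states that occurs at the ends of $w$ in some context, record the type of the resulting annotation. Record also, for each $j$, the letters of $w$ at the first $k-1$ and last $k-1$ $j$-marked positions. These records form an element $\theta(w)$ of an orbit-finite set, and $\theta$ is equivariant. It suffices to show that $\theta(w)=\theta(w')$ implies $w\approx w'$.

Let $\tilde u\tilde w\tilde v$ be the annotation of $uwv$. Let $\tilde w'$ be the annotation of $w'$ in a context that yields the same two states. In $\tilde u\tilde w'\tilde v$ the marked positions are correct at every level, by (T1). Probes with $k$ positions inside $w'$ carry correct results. Every other probe reads the same letters as the corresponding probe of $\tilde u\tilde w\tilde v$, and it carries the same result; for probes starting in $w'$ this uses (T2). Hence $\tilde u\tilde w'\tilde v$ is the annotation of $uw'v$.
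\end{proof}

\subsection{Separators}

Let $h:\Sigma^*\to M$ be either the quotient map onto $N$ or the syntactic morphism of $L$. In both cases $h$ is surjective and constant on $\approx$-classes. Fix a regular class $O$ of $M$, and let $W$ be the set of words $w$ such that $s\preceq h(w)$ for $s\in O$. This set is equivariant and closed under factors. Every element of $O$ is the image of a word containing a copy of any prescribed word of $W$. As $O$ is regular, any finite list of words of $W$ therefore has disjoint copies, in the given order, inside a single word of $W$.

For $z\in W$, a \emph{$z$-chain} is a word with a decomposition
\[
x=z_0\,v_1\,z_1\,v_2\cdots v_n\,z_n\qquad(n\ge1)
\]
in which each $z_i$ is a copy of $z$ and each \emph{link} $z_{i-1}v_iz_i$ belongs to $W$. We call $z$ the \emph{separator} and $z_0,z_n$ the \emph{ends} of $x$. A chain that belongs to $W$ can also be regarded as a single link.

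For the moment $z$ comes with a distinguished cut. The \emph{core} of a chain is its part between the cuts of $z_0$ and $z_n$. Let $\Lambda_j$ be the set of level-$j$ states that occur at the cut of $z$ in some context. By convention there is a single state at level $-1$.

\begin{lemma}\label{lem:sep}
There is a separator $z$ with $h(z)\in O$ and the following properties.
\begin{itemize}
\item[(P1)] If $y\in W$ contains a copy of $z$, then every state of $\Lambda_j$ occurs at the cut of this copy in some context of $y$.
\item[(P2)] Let $-1\le j\le m$. For each link, the level-$j$ state at any one cut of its core, boundaries included, determines the level-$j$ states at all these cuts. If $j<m$, it also determines the level-$(j+1)$ annotation of the core.
\item[(P3)] For $0\le j<m$, the states of $\Lambda_j$ are divided into \emph{active} and \emph{idle} ones. In any context, the states at the two boundaries of the core of a link have the same status. If they are idle, the core has no $(j+1)$-marked position. If the state at the cut of a copy of $z$ is active, then the next $k$ $(j+1)$-marked positions exist and lie in this copy, at places that depend only on the state.
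\end{itemize}
In particular each link induces a permutation of $\Lambda_j$. In the first-order case this permutation is the identity.
\end{lemma}

\begin{proof}
Choose $z\in h^{-1}(O)$ and its cut so that $|\Lambda_m|$ is minimal. An \emph{extension} of $z$ is a word $uzv\in W$ with the same cut. No new states occur at the cut of an extension, so minimality gives (P1). Properties (P1)--(P3) pass to extensions, because a link for an extension contains a $z$-link with the same core. We obtain (P2) and (P3) by induction on $j$, extending $z$ as we go. For $j=-1$ there is nothing to prove. Assume (P2) for $j-1$.

\smallskip\noindent\emph{The states at level $j$.}
Let $\Lambda^{\rm L}$ and $\Lambda^{\rm R}$ be the sets of pairs $(b,l)$ and $(b,r)$, where $(l,r)\in\Lambda_j$ and $b$ is its projection to level $j-1$. Fix a link. Let $b,b'$ be the level-$(j-1)$ states at the boundaries of its core, and let $s$ be the level-$j$ type of the core. Each of $b,b'$ determines the other one and $s$. So the link induces maps
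\[
(b,l)\mapsto(b',ls)\quad\text{on }\Lambda^{\rm L},\qquad (b',r')\mapsto(b,sr')\quad\text{on }\Lambda^{\rm R}.
\]
By (P1) they are total and surjective, hence bijective.

A level-$j$ state at any cut of the core determines $b$, $b'$ and the level-$j$ annotation of the core. It therefore determines $ls$ and $sr'$. By injectivity it determines $l$ and $r'$, and thus all level-$j$ states in the core. In the first-order case $b'=b$ by induction. Multiplication by an element of an aperiodic monoid cannot permute a finite subset nontrivially, so both maps are the identity.

\smallskip\noindent\emph{The annotation at level $j+1$.}
Let $j<m$. By (T1), the level-$j$ state at the beginning of the core of a link now determines the $(j+1)$-marked positions of the core. Say that the state \emph{lights} the link if there is such a position. Choose a link $y_*$ lit by as many states as possible, and call these states active.

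Let $x\in W$ be a chain with a copy of $y_*$ among its links. Regarded as one link, $x$ is lit by every state that leads to an active state at the beginning of this copy. Since links act by permutations, there are as many such states as active ones. By maximality no other state lights $x$. So, in any context, either all copies of $y_*$ among the links of $x$ are lit, or the core of $x$ has no $(j+1)$-marked position.

Take a chain $z'\in W$ that has $k$ disjoint copies of $y_*$ among its links and begins with one of them. Give it the cut of its first separator, so that up to renaming it extends $z$. Both $z'$ and every $z'$-link are $z$-chains in $W$, and the preceding paragraph gives (P3) for $z'$. In the active case, each probe starting in the core of a $z'$-link consists of $k$ positions of that link, determined by the state. In the idle case there are no such probes. This completes (P2).
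\end{proof}

A \emph{labelled bijection} is a bijection between finite sets with an element of $S_m$ attached to each of its pairs. We compose these from left to right, multiplying the labels. Each link $y$ yields a labelled permutation $\rho(y)$ of $\Lambda_m$, the labels being the types of its core. Copies of $y$ yield the same value. These values lie in the finite monoid $T$ of labelled permutations. In the first-order case we let $T$ consist of the labelled identities only, so that $T$ is aperiodic.

For a chain, define $\rho$ as the product over its links. By (P1), a chain in $W$ has the same value when regarded as one link.

\begin{lemma}\label{lem:rho}
If two chains $x,x'$ have the same ends and $\rho(x)=\rho(x')$, then $x\approx x'$.
\end{lemma}

\begin{proof}
Fix a context. We show by induction on $j$ that the level-$j$ annotations agree outside the two cores, and that the cores have the same level-$j$ type. By induction, both cores begin with the same level-$(j-1)$ state $b$. By (P2), the level-$j$ projection of the label of $\rho(x)$ at a state depends only on the level-$(j-1)$ projection of that state. So the cores have the same level-$j$ type.

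For $j\ge1$, the $j$-marked positions outside the cores agree by (T1). Probes starting to the right of the cores read the same letters. By (P3), a probe starting to the left skips the core if $b$ is idle. If $b$ is active, it goes no further than the common first separator, where it uses the same positions. In both cases it reads the same letters in the two words.
\end{proof}

A \emph{lift} of $s\in O$ is a word with image $s$ together with a chosen copy of the separator inside it. Given lifts $w_1,\dots,w_n$ of a smooth sequence in $O$, the part of $w_1\cdots w_n$ from the first chosen copy to the last is a chain, because each link is a factor of some $w_iw_{i+1}$.

\begin{proposition}\label{prop:N}
The monoid $N$ is local.
\end{proposition}

\begin{proof}
Take $M=N$ and lifts $w_i$ of a smooth sequence $s_1,\dots,s_n$. The boundary between $w_i$ and $w_{i+1}$ cuts the core of the $i$-th link in two. By (P2), the value of this link factors accordingly as a product $\alpha_i\beta_i$ of labelled bijections. The value of the chain is
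\[
\alpha_1(\beta_1\alpha_2)\cdots(\beta_{n-2}\alpha_{n-1})\beta_{n-1}.
\]
Since $w_{i-1}w_iw_{i+1}\in W$, property (P1) shows that $\beta_{i-1}\alpha_i$ is exactly the set of triples
\[
(\text{state before }w_i,\ \text{type of }w_i,\ \text{state after }w_i)
\]
that occur in contexts of $w_{i-1}w_iw_{i+1}$. By the definition of $\approx$, this set depends only on the orbit of $(s_{i-1},s_i,s_{i+1})$.

Given two locally consistent smooth sequences, choose the same lifts at the indices $1,2,n-1,n$. The two chains have the same ends and the same value, and Lemma~\ref{lem:rho} shows that the products are equal.
\end{proof}

\subsection{The syntactic monoid}

The value $\rho$ carries information that $h$ may ignore. We now remove it. Distinguished cuts are no longer needed. Call two links \emph{equivalent} if they have the same ends and the same image under $h$.

\begin{proposition}\label{prop:cocycle}
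There are a separator $z$ with $h(z)\in O$, a finite group $\Gamma$, and a map $\gamma$ from $z$-links to $\Gamma$ that is constant on orbits, such that the multiplicative extension of $\gamma$ to chains has the following properties.
\begin{itemize}
\item[(G1)] A chain in $W$ has the same value when regarded as one link.
\item[(G2)] Chains with the same ends and the same value have the same image under $h$.
\item[(G3)] Equivalent links have the same value.
\end{itemize}
In the first-order case $\Gamma$ is trivial.
\end{proposition}

\begin{proof}
\emph{Passing to a group.}
Choose a link whose value $e\in T$ is $\le_{\mathcal J}$-minimal among the values of links, and make it the new separator. A new link is an old chain in $W$, with a value of the form $ete$. By minimality $ete$ is $\mathcal J$-equivalent to $e$. As $T$ is finite, it lies in the $\mathcal H$-class $H$ of $e$. By Green's lemma, right multiplication by $te$ permutes $H$. Let $\gamma$ map the link to this permutation.

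Property (G1) is inherited from $\rho$. For a new chain $x$, the element $\rho(x)$ is the image of $e$ under $\gamma(x)$, so Lemma~\ref{lem:rho} gives (G2). In the first-order case $|H|=1$.

\smallskip\noindent\emph{Passing to a quotient.}
We now have (G1) and (G2). For a link $y$, let $V(y)$ be the set of values of the links equivalent to $y$. If a chain $x\in W$ has links $y_1,\dots,y_n$, then replacing them by equivalent links shows that $V(y_1)\cdots V(y_n)\subseteq V(x)$.

Choose a link $\omega$ for which $V=V(\omega)$ is as large as possible. Put $v=\gamma(\omega)$ and $\Delta=\{g\in\Gamma:gV=V\}$. An $\omega$-link $x$ is a chain with three links, of values $v,b,v$ for some $b$. By maximality $V(x)=VbV$, and this set has size $|V|$.

Put $A=Vb$ and $a=vb$, so that $|AA|=|A|$. For $a'\in A$ we get $a'A=AA=aA$, and hence $a^{-1}A\subseteq\Delta$. Also $\Delta a\subseteq A$. Comparing sizes gives
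\[
A=a\Delta=\Delta a,\qquad V=\Delta v,\qquad V(x)=\Delta av.
\]
So $a$ normalizes $\Delta$. Take $\omega$ as the separator, and give $x$ the value $a\Delta$ in the quotient of the normalizer of $\Delta$ by $\Delta$. An $\omega$-chain whose links yield $a_1,\dots,a_n$ has old value $a_1\cdots a_nv$, so (G1) is preserved. The formula for $V(x)$ gives (G3).

For (G2), let $x,x'$ be $\omega$-chains with the same ends and the same new value. Then $\gamma(x')=\delta\gamma(x)$ for some $\delta\in\Delta$. Replace the first copy of $\omega$ in $x$ by an equivalent link of value $\delta v\in V$. This preserves $h(x)$ and the old ends, and changes the old value to $\gamma(x')$. The old property (G2) gives $h(x)=h(x')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l2m}]
Lemma~\ref{lem:of} and Proposition~\ref{prop:N} give the first claim, and the syntactic monoid $M$ is a quotient of $N$. Apply Proposition~\ref{prop:cocycle} to a regular class of $M$. In the first-order case, (G2) says that a smooth product is determined by the lifts of its first and last terms. So $M$ is end-determined.

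Now assume connected stabilizers and fix a naming of $M$. For lifts $w,w'$ of consecutive terms of a smooth sequence, write $\gamma(w,w')$ for the value of the link between their chosen separators. Let $(x_0,x_1,x_2)$ be a smooth triple of names, with lifts $w_0,w_1,w_2$. By (G1) and (G3), the product $\gamma(w_0,w_1)\gamma(w_1,w_2)$ does not depend on $w_1$. Hence the maps $\gamma(w_0,\cdot)$ and $\gamma(\cdot,w_2)$ induce the same finite partition of the lifts of $x_1$. It follows that this partition depends on neither $w_0$ nor $w_2$.

The stabilizer of $(x_0,x_1,x_2)$ permutes the parts, which are finitely supported sets. By assumption it fixes each part. We can thus choose one part $C(x_0,x_1,x_2)$ equivariantly for all smooth triples. For a smooth window $(x_0,x_1,x_2,x_3)$, the value $\gamma(w_1,w_2)$ is the same for all $w_1\in C(x_0,x_1,x_2)$ and $w_2\in C(x_1,x_2,x_3)$. It depends only on the orbit of the window.

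Given two locally consistent smooth sequences, take the lifts of all inner terms from the chosen parts, and use the same lifts at the indices $1,2,n-1,n$. Corresponding links then have equal values, and (G2) shows that the products are equal.
\end{proof}

\section{From monoids to rigidly guarded logics}\label{sec:m2l}

\begin{theorem}\label{thm:m2l}
A language recognized by a local orbit-finite monoid is definable in rigidly guarded MSO. If the monoid is end-determined, the language is definable in rigidly guarded FO.
\end{theorem}

The proof in \cite{CLP} locates the minimal infixes that leave a given class. Over ordered data this may require comparing one value with unboundedly many others. We avoid this step by evaluating maximal smooth stretches, whether or not their products stay in the class.

Fix $h:\Sigma^*\to M$. A \emph{summary} is a finite family of unary formulas that defines, in each nonempty word, a partition into intervals called \emph{blocks}. It also defines for each block a label from a finite set, and a nonempty set of boundedly many positions in the block, called \emph{ports}. The \emph{name} of a block consists of its label and the sequence of letters at its ports. We require that blocks with the same name, in any two words, have the same image under $h$. The names that occur then form a naming of $M$.

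For fixed $r$, the orbit of the tuple of names of $r$ consecutive blocks is definable. Indeed, prescribe the number of ports of each block, and consider the formula saying that $\bar x$ lists all ports of $r$ consecutive blocks with these numbers of ports. Any coordinate of $\bar x$ determines the $r$ blocks. The formula is therefore rigid and can guard a test.

A \emph{$(d,K)$-summary} is one in which the concatenation of any $K$ consecutive blocks has an image of depth at least $d$.

\begin{lemma}\label{lem:step}
If $M$ is local, a $(d,K)$-summary in rigidly guarded MSO yields a $(d+1,4K+1)$-summary in the same logic. If $M$ is end-determined, the same holds for rigidly guarded FO.
\end{lemma}

\begin{proof}
Call a block \emph{deep} if the $4K$ blocks starting with it, or as many as exist, have an image of depth greater than $d$. This is definable. The new blocks are the deep blocks and the maximal \emph{runs} of blocks that are not deep. One of any two consecutive new blocks is deep, so any $4K+1$ consecutive new blocks have an image of depth greater than $d$.

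It remains to name the new blocks. As ports we keep those of the first $5K$ and last $5K$ old blocks, or of all old blocks if there are fewer. The new label records the labels and numbers of ports of these blocks, and the number of old blocks up to the threshold $10K$. This suffices unless the new block is a run of at least $4K$ old blocks.

Divide such a run into $n\ge4$ groups of $K$ blocks, adding the remainder to the second group. Each group has depth at least $d$. Three consecutive groups contain fewer than $4K$ blocks and start with a block that is not deep, so they have depth at most $d$. The images of the groups therefore form a smooth sequence.

\smallskip\noindent\emph{The end-determined case.}
The image of the run is determined by those of its first and last $K$ blocks, hence by its new name. The grouping does not have to be defined by a formula.

\smallskip\noindent\emph{The local case.}
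Name each group by the tuple of names of its blocks. This gives a naming $X\to M$. The grouping and the sequence $\bar\tau$ of the orbits of its windows are definable in rigidly guarded MSO. Let $R(\bar\tau)\subseteq X^4\times X^4\times M$ be the set of triples
\[
(\text{first window},\ \text{last window},\ \text{product})
\]
of all sequences over $X$ whose windows have the orbits $\bar\tau$. This set is equivariant, so it takes finitely many values.

The set $R(\bar\tau\tau)$ is determined by $R(\bar\tau)$ and $\tau$: append a name in all ways that put the new last window in $\tau$, and update the product. Hence a finite automaton computes $R(\bar\tau)$, and MSO can simulate it on each run. Add $R(\bar\tau)$ and the size of the second group to the label of the run. By locality, the first two components of a triple in $R(\bar\tau)$ determine the third. The kept ports cover the first and last four groups, so the new name determines the image of the run.
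\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m2l}]
Single positions form a $(0,1)$-summary. Apply Lemma~\ref{lem:step} until $d$ exceeds every depth in $M$. Then every word has fewer than $K$ blocks, so the orbit of the tuple of all their names is definable. It determines the orbit of the image of the word, and hence membership in the language. The empty word is handled separately.
\end{proof}

Suppose that $D$ is homogeneous over a finite relational signature, and that its class of finite substructures is decidable. Equivariant subsets of tuple sets are then finite lists of orbits, on which first-order operations are computable. An orbit-finite monoid can be presented as a quotient of a tuple set.

\begin{corollary}\label{cor:dec}
Over such a domain, one can decide whether a language given by an orbit-finite monoid is definable in rigidly guarded FO. If the domain has least supports, the same holds for rigidly guarded MSO.
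\end{corollary}

\begin{proof}
Increasing sequences of equivariant subsets of an orbit-finite set stabilize. So we can compute the image of the morphism, and from it the syntactic monoid. In the same way we compute the set of tuples $(s_1,s_{n-1},s_n,s_1\cdots s_n)$ arising from smooth sequences, and test end-determinacy.

With least supports, choose a representative of each orbit and an enumeration of its memory. Their copies give a surjective naming in which each name consists of an orbit label and an enumeration of the memory. Every naming factors equivariantly through this one, since a name of $s$ contains all values of $\mem(s)$. So it suffices to test locality for this naming. To do so, compute the finitely many relations $R(\bar\tau)$ of Lemma~\ref{lem:step} for sequences of smooth windows, and check that they are functional.
\end{proof}

\section{The range of the original equivalences}\label{sec:range}

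A domain has the \emph{strict order property} if some $D^k$ carries an equivariant strict partial order with an infinite chain.

An \emph{orbit-finite groupoid} is a category in which all arrows are invertible, the sets of objects and arrows are orbit-finite, and the operations are equivariant. We compose arrows from left to right. The groupoid \emph{splits} if it has a faithful equivariant action on finite sets. Explicitly, there must be a nominal set $F$ with an equivariant map to the objects, whose fibres $F_e$ are finite. Each arrow $e\to e'$ must act as a bijection $F_e\to F_{e'}$, functorially and equivariantly, and distinct parallel arrows must act differently.

\begin{theorem}\label{thm:range}
Let $D$ be a data domain.
\begin{enumerate}
\item Statement \textup{(F)} holds if and only if $D$ lacks the strict order property.
\item If \textup{(M)} holds, then every orbit-finite groupoid splits.
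\item Suppose that $D$ has connected stabilizers. Then \textup{(M)} and \textup{(F)} both hold if and only if $D$ lacks the strict order property and every orbit-finite groupoid splits.
\end{enumerate}
\end{theorem}

We first extend a lemma from \cite[Section~5.1]{CLP}.

\begin{lemma}\label{lem:stable}
Suppose that $D$ lacks the strict order property. In an orbit-finite monoid, every smooth sequence satisfies $s_1\gR s_1\cdots s_n\gL s_n$.
\end{lemma}

\begin{proof}
No element $u$ is strictly $\le_{\mathcal J}$-below a copy $\pi(u)$. Otherwise the elements $\pi^i(u)$ would form an infinite strict chain, and we could pull the order back to the orbit of a tuple supporting $u$.

If $s$ and $st$ are in the same class, then $st\le_{\mathcal J}s\le_{\mathcal J}\pi(st)$ for some $\pi$. Hence $s=pstq$ for some $p,q$. Choose $n$ with $(tq)^n$ idempotent. Then $s=p^ns(tq)^n=s(tq)^n$, so $s\gR st$.

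In a smooth sequence we thus have $s_i\gR s_is_{i+1}$. Since $\mathcal R$ is a left congruence, $s_1\cdots s_i\gR s_1\cdots s_{i+1}$ for all $i$. The argument for $\mathcal L$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
(1) The $\mathcal H$-classes of an aperiodic monoid are singletons. Without the strict order property, Lemma~\ref{lem:stable} therefore shows that aperiodic orbit-finite monoids are end-determined. The converse always holds, so Theorem~\ref{thm:main} gives (F).

Now let $<$ be an equivariant strict partial order on $D^k$ with an infinite chain. Consider the language of increasing sequences of even length over the alphabet $D^k$. It is recognized by the monoid consisting of $0$, $1$ and the triples $(a,i,b)$ with $a\le b$ and $i\in\Z/2$. The product $(a,i,b)(c,j,d)$ is $(a,i+j,d)$ if $b<c$, and $0$ otherwise. Every element other than $1$ has square $0$, so the monoid is aperiodic.

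Given a first-order sentence, Ramsey's theorem provides arbitrarily long increasing words on which each of its tests is a fixed function of the order of the positions. On these words the sentence is equivalent to one about pure linear orders, and so it cannot express even length. Thus (F) fails.

\smallskip
(2) Turn an orbit-finite groupoid into a monoid $M$ by adjoining a unit and a zero, the latter for undefined products. Take a tuple set $\Sigma$ mapping onto $M$, with induced morphism $h$, and let $L$ be the preimage of the identity arrows. An arrow $a:e\to e'$ is separated from every other element by the context $(1_e,a^{-1})$ or by the empty context, and any identity arrow separates $0$ from $1$. So $M$ is the syntactic monoid of $L$. By (M), Proposition~\ref{prop:cocycle} applies.

The arrows in the copies of one connected component form a regular class $O$, and we can treat each such class separately. Let $z,\Gamma,\gamma$ be given by the proposition. For a copy $z'$ of $z$, let $o(z')$ be the source of the arrow $h(z')$. For every arrow $b:o(z')\to o(z'')$ there is a link $z'vz''$ with $h(z'v)=b$. Denote its value by $\gamma(z',b,z'')$. This is well defined by (G3), respects composition by (G1), and is injective in $b$ by (G2).

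Let $F_e$ be the set of triples $(g,z',a)$ with $g\in\Gamma$ and $a:o(z')\to e$, modulo the equivalence
\[
(g,z',ba)\sim(g\,\gamma(z',b,z''),z'',a).
\]
For fixed $(z',a)$, each equivalence class has exactly one member $(g,z',a)$, so $|F_e|=|\Gamma|$. An arrow $c$ acts by replacing $a$ with $ac$. If parallel arrows $c,c'$ act alike, then $ac=bac'$ for a loop $b$ with $\gamma(z',b,z')=1$. So $b$ is an identity and $c=c'$.

\smallskip
(3) Necessity follows from (1) and (2). For sufficiency, by (1) and Theorem~\ref{thm:main} it is enough to show that every orbit-finite monoid $M$ is local. We use two results of Miller and Clifford \cite[Section~2.3]{CP}. First, $s\gR st\gL t$ if and only if some idempotent $e$, necessarily unique, satisfies $s\gL e\gR t$. Second, if $e\gR s\gL e'$ with $e,e'$ idempotent, then some $s'$ with $e'\gR s'\gL e$ satisfies $ss'=e$ and $s's=e'$. So the idempotents of $M$ are the objects of an orbit-finite groupoid, with an arrow $s:e\to e'$ whenever $e\gR s\gL e'$. Let $F$ witness that it splits.

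Consider a smooth sequence of names $x_1,\dots,x_n$ with images $s_i$. By Lemma~\ref{lem:stable}, each pair $(x_i,x_{i+1})$ determines an idempotent $e_i$ with $s_i\gL e_i\gR s_{i+1}$. The stabilizer of this pair permutes the finite set $F_{e_i}$, and hence fixes it pointwise. We can therefore enumerate $F_{e_i}$ equivariantly in $(x_i,x_{i+1})$. In these enumerations, the action of $s_i:e_{i-1}\to e_i$ depends only on the orbit of $(x_{i-1},x_i,x_{i+1})$.

For two locally consistent smooth sequences, the arrows $s_2\cdots s_{n-1}:e_1\to e_{n-1}$ are thus parallel and act alike. They are equal, and so are the full products.
\end{proof}

\subsection{Free amalgamation}

Let $D$ be a homogeneous structure over a finite relational signature. Finite sets $A,B$ are \emph{free over} $C$ if $A\cap B\subseteq C$ and no related tuple of $A\cup B\cup C$ meets both $A\setminus C$ and $B\setminus C$. The structure has \emph{free amalgamation} if, for all finite $A,B,C$, some $G_C$-copy of $A$ is free from $B$ over $C$. By homogeneity this copy, as an enumerated set, is unique up to $G_{B\cup C}$. Examples are the equality domain, the random graph, the random hypergraphs, and Henson's $K_n$-free graphs \cite{Mac}.

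\begin{corollary}\label{cor:free}
Statements \textup{(M)} and \textup{(F)} hold over every such structure with free amalgamation.
\end{corollary}

\begin{proof}
We check the conditions of Theorem~\ref{thm:range}(3). The first two checks are well known (cf.\ \cite{Con}).

\smallskip\noindent\emph{Least supports.}
Let $A$ and $B$ support $s$, and put $C=A\cap B$. A $G_A$-copy $B'$ of $B$ that is free from $B$ over $A$ supports $s$, and it is free from $B$ over $C$. Given $\sigma\in G_C$, take a $G_C$-copy $B''$ of $B'$ free from $B\cup\sigma(B)$ over $C$. It is a $G_B$-copy of $B'$, so it supports $s$. Some renaming fixes $B''$ pointwise and agrees with $\sigma$ on $B$. Hence $\sigma(s)=s$, and $C$ supports $s$.

\smallskip\noindent\emph{No strict order.}
An infinite chain contains tuples $a<b<c$ whose three increasing pairs lie in one orbit. A value shared by two of these tuples then occurs in all three, in the same coordinates. Replace $c$ by a $G_b$-copy free from $a$ over $b$. We still have $a<c$, but now $(a,c)$ and $(c,a)$ lie in the same orbit, a contradiction.

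\smallskip\noindent\emph{Splitting.}
Suppose that the memory of a loop $g$ at an object $e$ is not contained in $\mem(e)$. Take $G_{\mem(e)}$-copies $g_1,\dots,g_n$ whose memories are disjoint outside $\mem(e)$. Each $g_i$ can be recovered from $g_1\cdots g_n$ and the other $g_j$, so the memory of this product has size at least $n$. This is impossible for large $n$. There are thus finitely many loops at $e$, and finitely many arrows $e'\to e$. As stabilizers are connected, each such arrow is supported by $\mem(e')\cup\mem(e)$.

Let $P$ be the memory of the connected component of $e$. It is contained in the memory of every object of that component. Consider the pairs $(t,a)$ in which $a:e'\to e$ is an arrow, $t$ enumerates $\mem(e')$, and $t$ is free from $\mem(e)$ over $P$. Let $F_e$ be the finite nonempty set of $G_{\mem(e)}$-orbits of such pairs.

An arrow $c:e\to e''$ acts as follows. Choose a representative $(t,a)$ with $t$ free from $\mem(e)\cup\mem(e'')$ over $P$, and send it to $(t,ac)$. Since $a$ is supported by $t$ and $\mem(e)$, any two such representatives differ by a renaming that fixes $\mem(e)\cup\mem(e'')$ pointwise, and hence fixes $c$. The action is therefore well defined. It is equivariant, and choosing $t$ free from the memories of three objects shows that it is functorial. It is faithful because a renaming that fixes $t$ and $\mem(e'')$ pointwise also fixes $ac$.
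\end{proof}

\subsection{Separating examples}

\begin{example}
The \emph{generic two-graph} has the vertices of the random graph as elements. Its only structure is the parity $\tau(a,b,c)\in\Z/2$ of the number of edges among $ab,bc,ac$. It is homogeneous, its automorphism group is $2$-transitive, and the stabilizer of a point acts on the other points as the automorphism group of a random graph (see \cite{Mac}). As a reduct of the random graph it lacks the strict order property, so (F) holds. We show that (M) fails.

Take the groupoid with objects $D$, arrows $(a,i,b)$ for $i\in\Z/2$, and composition
\[
(a,i,b)(b,j,c)=(a,\ i+j+\tau(a,b,c),\ c).
\]
Suppose that it splits. The random graph has connected stabilizers, so we can enumerate $F_a$ equivariantly in $a$. All arrows $(a,0,b)$ with $a\ne b$ then act by the same permutation $g$. An even triangle gives $g^2=g$. An odd triangle now shows that $(a,1,c)$ and $(a,0,c)$ act alike, a contradiction.
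\end{example}

\begin{example}
Connected stabilizers are needed in both places where we assumed them. Let $D$ consist of the elements of a countably infinite set $E$, its two-element subsets, and the bijections between disjoint two-element subsets, with $G=\mathrm{Sym}(E)$. The orbit-finite sets are those of the equality domain. So $D$ lacks the strict order property and all orbit-finite groupoids split.

Nevertheless (M) fails, by a parity argument in the style of \cite{CFI,BKLT}. An orbit-finite monoid recognizes the cycles of bijections $p_1\to\dots\to p_n\to p_1$ that compose to the identity. If the pairs $p_i$ are disjoint, changing one bijection changes membership, but it does not change the orbit of any tuple of fewer than $n$ letters.

For the last claim of Theorem~\ref{thm:main}, use letters $p$ and $(p,c)$, where $p$ is a pair and $c\in p$. Consider the words in which $p$ is constant and both its elements occur an even number of times as $c$. Rigidly guarded MSO defines this language, by comparing adjacent letters and successive letters of the second kind. For $p=\{c,c'\}$, the sequences of letters
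\[
p^4\,(p,c)\,p^4\,(p,c)\,p^4\qquad\text{and}\qquad p^4\,(p,c)\,p^4\,(p,c')\,p^4
\]
are smooth in the syntactic monoid and locally consistent. Only the first is in the language, so the syntactic monoid is not local.
\end{example}

\section{Rigidly guarded logics over ordered data}\label{sec:order}

Over $(\Q,<)$, locality has a simple form: within a class, the middle of a product contributes no value to its memory.

\begin{theorem}\label{thm:order}
A language over $(\Q,<)$ is definable in rigidly guarded MSO if and only if its syntactic monoid is orbit-finite and satisfies
\[
\mem(stu)\subseteq\mem(s)\cup\mem(u)\quad\text{whenever $s$, $u$ and $stu$ lie in the same class.}\tag{$*$}
\]
\end{theorem}

\begin{proof}
Suppose that the language is definable, and let $s,u,stu$ lie in a class $O$. This class is regular, since it also contains $tu$. Apply Proposition~\ref{prop:cocycle} and fix lifts of $s$ and $u$. By (G2), the set $sMu\cap O$ has at most $|\Gamma|$ elements. It is invariant under $G_{\mem(s)\cup\mem(u)}$, which therefore fixes each of its elements. This proves $(*)$.

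Conversely, we show that $(*)$ implies locality. We begin by extending it to long products.

\smallskip\noindent\emph{Claim. If $n\ge2$ and all $s_i$ and $s_is_{i+1}$ lie in a class $O$, then $\mem(s_1\cdots s_n)\subseteq\mem(s_1)\cup\mem(s_n)$.}

For $s\in O$, let $P(s)$ be the intersection of the memories of the factors of $s$ that lie in $O$. If $t\in O$ is a factor of $s$, then $P(s)\subseteq P(t)$. By equivariance $|P(s)|$ is constant on $O$, so this inclusion is an equality. In particular $P(s_i)=P(s_is_{i+1})=P(s_{i+1})$.

Let $d\notin\mem(s_1)\cup\mem(s_n)$. Then $d$ lies in no $P(s_i)$. So $s_i=p_it_iq_i$ with $t_i\in O$ and $d\notin\mem(t_i)$, where $p_i=q_i=1$ for $i\in\{1,n\}$. As $O$ is regular, we can write $t_i=t_i't_i''$ with both factors in $O$. After a renaming that fixes $\mem(t_i)$, neither factor has $d$ in its memory. Now
\[
s_1\cdots s_n=t_1'\cdot\prod_{i<n}\big(t_i''\,q_ip_{i+1}\,t_{i+1}'\big)\cdot t_n''.
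\]
Each bracket has a factor in $O$ and is a factor of $s_is_{i+1}$, so it lies in $O$. By $(*)$ its memory avoids $d$. This proves the claim.

\smallskip
Let $x_1,\dots,x_n$ and $y_1,\dots,y_n$ be locally consistent smooth sequences of names. Call two coordinates of the first sequence \emph{neighbours} if they belong to the same name or to adjacent names. Join neighbours that carry equal values, and call the connected components \emph{threads}. An assignment of rationals to threads is \emph{admissible} if it orders neighbours as $\bar x$ does and leaves $x_1$ and $x_n$ unchanged. Both $\bar x$ and $\bar y$ are admissible. Every admissible assignment gives a sequence of names to which the claim applies, since adjacent pairs keep their orbits.

Admissibility is a finite system of strict inequalities on the values of the threads that avoid $x_1$ and $x_n$. Its solution set is open and convex. By cutting the segment from $\bar x$ to $\bar y$ into short pieces, we can pass from one to the other through admissible assignments, changing one thread at a time.

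Consider such a change, from $d$ to $d'$. The thread meets exactly the names in an interval $[i,j]$, with $1<i\le j<n$. Every other coordinate of the names in $[i-1,j+1]$ is a neighbour of the thread, so its value lies strictly on the same side of $d$ and $d'$. Some renaming therefore sends $d$ to $d'$ and fixes all these other values. It maps the old names in $[i-1,j+1]$ to the new ones, and it fixes the first and last of them. By the claim it fixes their product. So the full product is unchanged.
\end{proof}

\begin{example}
The syntactic class of a nonempty word with respect to $L_3$ is determined by its first value and its maximum, so the syntactic monoid is orbit-finite. The words $2\,0\,1\,0$ and $2$ are syntactically equivalent, and $2$ is a copy of $0$. Hence the images of $0$ and $0\,1\,0$ lie in the same class. The value $1$ is in the memory of the latter, since $d\,0\,1\,0\in L_3$ exactly when $d\ge1$. Thus $(*)$ fails, and $L_3$ is not definable in rigidly guarded MSO.

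The language $L_2$ is definable in rigidly guarded MSO by comparing adjacent letters. By the proof of Theorem~\ref{thm:range}(1), it is recognized by an aperiodic monoid and is not first-order definable. The language $L_1$ is definable in rigidly guarded FO.
\end{example}

\section{Conclusion and future work}\label{sec:concl}

Over every $\omega$-categorical domain, rigid guards correspond to a locality property of smooth products. The theorem of Colcombet, Ley and Puppis is the case where this property holds automatically, and Theorem~\ref{thm:range} identifies that case among all domains with connected stabilizers.

We have not settled the following two questions. The first concerns (M) on its own, which we have characterized in terms of the domain only when the strict order property is absent and stabilizers are connected.

\begin{quote}\em
Which domains with the strict order property satisfy \textup{(M)}? Is the generic partial order one of them?
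\end{quote}

The second concerns the languages that Theorem~\ref{thm:order} leaves outside the logic, such as $L_3$.

\begin{quote}\em
Is there a natural extension of rigidly guarded MSO that captures all orbit-finite monoids over ordered data?
\end{quote}

\end{document}
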